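\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sph}[1]{\mathbb{S}^{#1}}
\newcommand{\gp}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{cnv}{Conventions}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title{Profinite rigidity of graph knots: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wilkes's theorem that the group of a graph knot is determined by its finite quotients among the fundamental groups of compact orientable 3-manifolds. The profinite classifications of Seifert fibre spaces and of graph manifolds, on which the original proof rests, are replaced by a computation in first homology. The same proof applies to fibred graph knots in any integral homology sphere.
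\end{abstract}

\section*{Introduction}
Many knot groups are now known to be recognisable from their finite quotients. Early examples were the figure-eight knot and the torus knots, studied by Bridson and Reid \cite{BR20} and by Boileau and Friedl \cite{BF20}. Recent preprints treat two-bridge knots \cite{CX26} and distinguish all lattices in $\mathrm{PSL}_2(\mathbb{C})$ from one another \cite{Xu26}. For \emph{graph knots}, those whose exteriors are graph manifolds, the question was settled by Wilkes \cite[Theorem B]{Wil19}. Our purpose is to give a simpler proof of his theorem.

\begin{introthm}[Wilkes]\label{introKnots}
Suppose that $K\subset\sph{3}$ is a graph knot with exterior $M_K$, and that $N$ is a compact orientable 3-manifold with $\widehat{\pi_1N}\cong\widehat{\pi_1M_K}$. Then $\pi_1N\cong\pi_1M_K$. If moreover $K$ is prime and $N$ is the exterior of a knot in $\sph{3}$, then $N$ and $M_K$ are homeomorphic.
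\end{introthm}

Wilkes begins from the general fact that a profinite isomorphism matches up JSJ decompositions (Theorem \ref{JSJ} below), and so do we. This fact holds equally for the non-rigid graph manifolds of \cite{Wil18a,Wil19}. The problem is to pass from it to an isomorphism of discrete groups. To do so Wilkes lists the possible JSJ pieces and applies his profinite classification of Seifert fibre spaces with boundary \cite{Wil17}, which attaches two units of $\Zh$ to each piece away from $\partial M_K$. He computes total slopes at the leaves of the JSJ tree to show that these units agree, and then uses the analysis behind his classification of graph manifolds \cite[Section 10]{Wil18a} to compare numerical invariants.

We need none of these steps, and build the isomorphism directly from two observations.
\begin{enumerate}
\item On first homology the profinite isomorphism is multiplication by a unit $\kappa\in\Zh^\times$. Every Seifert fibre links the knot, so every fibre is raised to this same power $\kappa$. After division by $\kappa$ the maps on the JSJ tori are therefore integral.
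\item The group of a piece is an amalgam of abelian groups over the fibre. There is one factor for each exceptional fibre and one for each boundary torus but one. Integral maps on the factors thus define an isomorphism of the whole group, and homology forces it to be correct on the remaining torus.
\end{enumerate}
In the piece containing $\partial M_K$ we take the remaining torus to be $\partial M_K$ itself, and there is nothing to check. This is why no hypothesis on peripheral subgroups is required. As the argument never identifies the pieces, it proves the following, which appears as Theorem \ref{main}.

\begin{introthm}\label{introHS}
The first conclusion of Theorem \ref{introKnots} holds for every fibred graph knot in an integral homology sphere.
\end{introthm}

Several of the ideas have earlier sources. Wilkes compares the exponents of fibres through a map to $\Zh$ in his study of closed fibred manifolds \cite[Section 5]{Wil19}, where the outcome is fed into the classification. Maps which are a unit times an integral map are central to work of Liu \cite{Liu23} and Xu \cite{Xu25}. The closest relative of our second observation (Proposition \ref{extend}) is a theorem of Xu \cite{Xu25}, which builds on Wilkes's analysis of Seifert fibre spaces: two bounded graph manifolds are homeomorphic if some profinite isomorphism respects the peripheral structure and has this form on one boundary torus. Biswas and Singh \cite{BS26} apply Xu's results to knot groups with marked peripheral elements, and they too equate exponents by abelianising a planar base. The contribution of this paper is the elementary proof of Proposition \ref{extend}, and the resulting route to Theorem \ref{introKnots} which avoids both classifications.

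\begin{cnv}
The following apply throughout.
\begin{itemize}
\item All 3-manifolds are compact, connected and orientable. Boundary spheres are capped off with balls, which does not alter the fundamental group.
\item JSJ decompositions are taken along tori and written $(X,M_\bullet)$, where $X$ is the dual graph. A graph manifold is allowed to be a single Seifert fibre space, so torus knots and the unknot count as graph knots.
\item Homology has integer coefficients unless others are shown, and $[g]$ is the class of a loop $g$. The abelianisation of $\widehat{\pi_1M}$ is $H_1(M)\otimes\Zh$, which contains $H_1(M)$.
\end{itemize}
\end{cnv}

\section{Results from the literature}
Here we state the results which we shall quote. For standard 3-manifold theory we refer to \cite{AFW15}. In particular 3-manifold groups are residually finite and are good in the sense of Serre. For aspherical $M$, goodness gives $H^*(\widehat{\pi_1M};\F_2)\cong H^*(M;\F_2)$.

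The completed edge groups of a JSJ decomposition embed in the adjacent completed vertex groups \cite[Theorem A]{WZ10}. The next theorem is due to Wilton and Zalesskii \cite{WZ19} and Wilkes \cite{Wil18a,Wil18b}. We use the formulation in \cite[Sections 1.1.1 and 5]{Xu25}, which makes no assumption about peripheral subgroups.

\begin{theorem}\label{JSJ}
Let $M$ and $N$ be irreducible 3-manifolds with non-empty incompressible toral boundary, and suppose $\widehat{\pi_1M}\cong\widehat{\pi_1N}$. Then their JSJ decompositions may be written $(X,M_\bullet)$ and $(X,N_\bullet)$ for one graph $X$, in such a way that:
\begin{itemize}
\item for each vertex $v$, the piece $N_v$ is Seifert fibred if and only if $M_v$ is;
\item for each vertex or edge $x$ there is an isomorphism $\Phi_x\colon\widehat{\pi_1M_x}\to\widehat{\pi_1N_x}$;
\item if $v$ is an endpoint of $e$, then the restriction of $\Phi_v$ to $\widehat{\pi_1M_e}$ is $\Phi_e$ followed by an inner automorphism of $\widehat{\pi_1N_v}$.
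\end{itemize}
\end{theorem}

Herfort and Ribes \cite{HR85} showed that in a free profinite product each finite subgroup is conjugate into a factor, and that each factor contains the centralisers of its non-trivial elements. We need the following special case.

\begin{theorem}\label{HR}
Let $B=C_1*\cdots*C_n$, where $n\geq2$ and the $C_i$ are non-trivial cyclic groups. Then $\widehat B$ has trivial centre, and every non-trivial finite subgroup of $\widehat B$ is conjugate into one of the finite $C_i$.
\end{theorem}

Lastly we recall two classical facts about knots in $\sph{3}$. The first holds because graph knots are obtained from the unknot by cabling and connected sums \cite[Section 9]{EN85}, and these operations preserve fibredness (\cite{Sta78}, \cite[Section 4]{EN85}). The second combines \cite{FW78} and \cite{Whi87}.

\begin{theorem}\label{classical}
\emph{(i)} Every graph knot in $\sph{3}$ is fibred.

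\emph{(ii)} If two knots in $\sph{3}$ have isomorphic groups and one of them is prime, then their exteriors are homeomorphic.
\end{theorem}

\section{Seifert fibred pieces}
In this section we construct isomorphisms between the groups of single JSJ pieces. We pass from profinite maps to discrete ones by means of the following well-known lemma; compare \cite[Lemma 2.2]{Wil18a}.

\begin{lem}\label{integral}
Let $A$ and $A'$ be free abelian groups of finite rank. If an isomorphism $\theta\colon\widehat A\to\widehat{A'}$ maps a finite index subgroup of $A$ into $A'$, then $\theta(A)=A'$.
\end{lem}
\begin{proof}
Since $\Zh/\Z$ is torsion-free, $\theta(A)\subseteq A'$. Since $\theta(A)$ is dense, the finitely generated abelian group $A'/\theta(A)$ has no non-trivial finite quotient, so it is trivial.
\end{proof}

\begin{defn}
A \emph{planar piece} is a Seifert fibre space $V$ with non-empty boundary whose base is orientable of genus zero, other than a solid torus or a thickened torus. The \emph{parts} of $V$ are its boundary tori together with small fibred solid tori about its exceptional fibres.
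\end{defn}

Let $h$ be an oriented regular fibre of a planar piece $V$. Number the parts $V_0,\ldots,V_n$ in any order for which $V_0$ is a boundary torus. The two exclusions in the definition ensure that $n\geq2$. Each group $A_i=\pi_1V_i$ is free abelian and contains $h$. The quotient $C_i=A_i/\gp{h}$ is a non-trivial cyclic group, which is infinite exactly when $V_i$ is a boundary torus. To regard $A_i$ as a subgroup of $\pi_1V$ we must choose a path from $V_i$ to the basepoint. The usual presentation of $\pi_1V$ may be put in the following form.

\begin{lem}\label{amalgam}
Let $a_0\in A_0$ be any element which generates $C_0$. For suitable paths, and suitable elements $a_i\in A_i$ generating $C_i$, we have
\[\pi_1V=A_1*_{\gp{h}}\cdots*_{\gp{h}}A_n\qquad\text{and}\qquad a_0=a_1\cdots a_n.\]
\end{lem}
\begin{proof}
Deleting the solid torus parts leaves $P\times\sph{1}$, where $P$ is a disc with $n$ holes whose outer circle lies under $V_0$. Orient this circle as the projection of $a_0$. Choose paths so that loops $x_1,\ldots,x_n$ around the holes form a basis of $\pi_1P$ and $x_1\cdots x_n$ is the outer circle. Then $\pi_1(P\times\sph{1})$ is the amalgam of the groups $\gp{x_i,h}$ over $\gp{h}$, and $a_0=x_1\cdots x_nh^k$ for some $k$. Putting back a solid torus $V_i$ replaces $\gp{x_i,h}$ by its quotient $A_i$. Take $a_1=x_1h^k$ and $a_i=x_i$ for $i>1$.
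\end{proof}

It follows that
\begin{equation}\label{base}
B:=\pi_1V/\gp{h}=C_1*\cdots*C_n,\qquad H_1(V)/\gp{[h]}=C_1\oplus\cdots\oplus C_n.
\end{equation}
Each $A_i$ has a homomorphism to $\Q$ sending $h$ to $1$, and hence so does $\pi_1V$. Thus $[h]$ has infinite order, and \eqref{base} shows that $b_1(V)$ is the number of boundary tori of $V$. By Theorem \ref{HR} the centre of $\widehat{\pi_1V}$ is $\overline{\gp{h}}\cong\Zh$.

For a second planar piece $V'$ we use the same notation with primes.

\begin{prop}\label{extend}
Let $V$ and $V'$ be planar pieces, and let $\Phi\colon\widehat{\pi_1V}\to\widehat{\pi_1V'}$ be an isomorphism with $\Phi(h)=(h')^\kappa$ for some $\kappa\in\Zh^\times$. Let $T\mapsto T'$ be a bijection from the boundary tori of $V$ to those of $V'$. Suppose that for every $T$, with at most one exception, we are given an isomorphism $f_T\colon\pi_1T\to\pi_1T'$ such that
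\begin{equation}\label{star}
f_T(h)=h'\qquad\text{and}\qquad\Phi_*[a]=\kappa\,[f_T(a)]\ \text{ in }H_1(V')\otimes\Zh
\end{equation}
for all $a\in\pi_1T$. Then, for suitable paths, there is an isomorphism $f\colon\pi_1V\to\pi_1V'$ extending all the given $f_T$.
\end{prop}
\begin{proof}
We first find maps satisfying \eqref{star} for the solid torus parts as well. By Theorem \ref{HR} a non-trivial finite subgroup of $\widehat B$ is conjugate into some finite $C_i$, and abelianising shows that $i$ is unique. So the finite $C_i$ represent, without repetition, the conjugacy classes of maximal non-trivial finite subgroups of $\widehat B$. The preimage of such a $C_i$ in $\widehat{\pi_1V}$ is the closure of the cyclic group $A_i$. This closure is $\widehat{A_i}$, because $A_i$ injects into $H_1(V)$.

Now $\Phi$ induces an isomorphism $\widehat B\to\widehat{B'}$. It therefore pairs off the solid torus parts of $V$ and $V'$ so that $\Phi(\widehat{A_i})$ is conjugate to $\widehat{A_i'}$. Following $\Phi$ by this conjugation and then by $a\mapsto a^{1/\kappa}$ gives an isomorphism $\widehat{A_i}\to\widehat{A_i'}$ sending $h$ to $h'$. As $\gp{h}$ has finite index in $A_i$, Lemma \ref{integral} shows that it restricts to an isomorphism $A_i\to A_i'$. This satisfies \eqref{star} by construction.

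Renumber the parts so that $V_i$ is paired with $V_i'$ for all $i$, and so that the excepted boundary torus, if there is one, is $V_0$. We have isomorphisms $f_i\colon A_i\to A_i'$ satisfying \eqref{star} for all $i\geq1$, and perhaps for $i=0$. Note that \eqref{star} does not depend on any paths. Apply Lemma \ref{amalgam} to $V$ and $V'$, choosing $a_0'=f_0(a_0)$ if $f_0$ is given. The maps $f_1,\ldots,f_n$ all send $h$ to $h'$, so they define an isomorphism of amalgams $f\colon\pi_1V\to\pi_1V'$. If $f_0$ is not given we are done.

Otherwise, since $A_0=\gp{h,a_0}$, it remains to check that $f(a_0)=a_0'$. The equation $\Phi_*[g]=\kappa[f(g)]$ holds on the generating subgroups $A_1,\ldots,A_n$, and hence for all $g\in\pi_1V$. Taking $g=a_0$ and comparing with \eqref{star} for $f_0$, we find that
\[f(a_0)=f_1(a_1)\cdots f_n(a_n)\qquad\text{and}\qquad a_0'=a_1'\cdots a_n'\]
are homologous in $V'$. Projecting to $C_1'\oplus\cdots\oplus C_n'$ gives $f_i(a_i)\in a_i'\gp{h'}$ for each $i\geq1$. Since $h'$ is central, $f(a_0)=a_0'(h')^k$ for some integer $k$. Then $k[h']=0$, so $k=0$.
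\end{proof}

\section{Rigidity of knot exteriors}
We can now prove the main result.

\begin{theorem}\label{main}
Let $M$ be the exterior of a fibred knot in an integral homology sphere, and suppose that $M$ is a graph manifold. If $N$ is a compact orientable 3-manifold with $\widehat{\pi_1N}\cong\widehat{\pi_1M}$, then $\pi_1N\cong\pi_1M$.
\end{theorem}

Theorem \ref{introKnots} follows at once: Theorem \ref{classical}(i) shows that Theorem \ref{main} applies to $M_K$, and Theorem \ref{classical}(ii) then gives the statement about prime knots.

Write $G=\pi_1M$ and $G'=\pi_1N$. These groups have the same finite quotients, so both have abelianisation $\Z$. Let $\zeta\colon G\to\Z$ and $\zeta'\colon G'\to\Z$ be the abelianisation maps; we use the same letters for the maps they induce on completions. Since the knot is fibred, $[G,G]=\ker\zeta$ is free of finite rank.

If either group is abelian then by residual finiteness both are, and $G\cong\Z\cong G'$. We assume from now on that neither is abelian. The following lemma puts us in the setting of Theorem \ref{JSJ}. Statements of this kind are known (see \cite{BR20}), but a direct proof is brief.

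\begin{lem}\label{reduction}
The manifolds $M$ and $N$ are irreducible and have non-empty incompressible toral boundary. Every closed connected surface embedded in the interior of either is separating.
\end{lem}
\begin{proof}
Suppose $N$ is not prime. By the Poincar\'e conjecture $G'$ is a free product of two non-trivial groups. One has abelianisation $\Z$. The other is perfect and residually finite, so has a non-trivial finite perfect quotient $Q$. For every $m$ the wreath product $Q^m\rtimes\Z/m$ is then a quotient of $G'$, and hence of $G$. Its commutator subgroup is $Q^m$, so $[G,G]$ has at least $m$ homomorphisms to $Q$. For large $m$ this is impossible, as $[G,G]$ is finitely generated.

So $N$ is prime. As $G'$ is infinite and non-abelian, $N$ is irreducible and aspherical and is not a solid torus. The same holds for $M$. By goodness $H^*(N;\F_2)\cong H^*(M;\F_2)\cong H^*(\sph{1};\F_2)$. Hence $N$ is not closed and $\chi(\partial N)=2\chi(N)=0$, so $\partial N$ consists of tori. An irreducible manifold with a compressible boundary torus is a solid torus, so both boundaries are incompressible. Finally a non-separating closed surface meets some loop exactly once, and so would give a non-zero class in $H_2(-;\F_2)=0$.
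\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(X,M_\bullet)$, $(X,N_\bullet)$ and $\Phi_\bullet$ be given by Theorem \ref{JSJ}. All the pieces of both manifolds are Seifert fibred.

\medskip\noindent\emph{The pieces.}
Closed surfaces separate, so $X$ is a tree. For the same reason every base is orientable of genus zero: a non-separating simple closed curve in a base would lie under a non-separating torus or Klein bottle. So all the $M_v$ and $N_v$ are planar pieces. Since $b_1(M_v)=b_1(N_v)$, these two pieces have equally many boundary tori. The JSJ tori among them are paired off by the edges of $X$. This leaves only the torus $\partial M$, and one torus of $\partial N$ at the same vertex, and we pair these two.

\medskip\noindent\emph{The fibres.}
As $X$ is a tree, $H_1(M)$ is the cokernel of the Mayer--Vietoris map $\bigoplus_eH_1(M_e)\to\bigoplus_vH_1(M_v)$, and likewise for $N$. The $\Phi_x$ therefore induce an isomorphism $H_1(M)\otimes\Zh\to H_1(N)\otimes\Zh$. That is, there is a single $\kappa\in\Zh^\times$ such that
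\[\zeta'\circ\Phi_v=\kappa\,\zeta\quad\text{on }\widehat{\pi_1M_v},\text{ for every vertex }v.\]

Let $h_v$ and $h_v'$ be the regular fibres of $M_v$ and $N_v$. We have $\zeta(h_v)\neq0$. For otherwise $h_v$ and the commutator of the elements $a_1,a_2$ of Lemma \ref{amalgam} would generate a copy of $\Z^2$ in the free group $\ker\zeta$. Since $\Phi_v$ preserves centres, $\Phi_v(h_v)=(h_v')^\lambda$ for some $\lambda\in\Zh^\times$, and so
\[\lambda\,\zeta'(h_v')=\kappa\,\zeta(h_v).\]
Thus multiplication by $\kappa/\lambda$ sends a non-zero integer to an integer, and $\lambda=\pm\kappa$ by Lemma \ref{integral}. Reversing the orientation of $h_v'$ where necessary, we obtain
\[\Phi_v(h_v)=(h_v')^\kappa\quad\text{for every vertex }v.\]

\medskip\noindent\emph{The tori.}
Let $e$ be an edge with endpoints $v$ and $w$. Inner automorphisms of a completed vertex group fix its fibre, so the isomorphism of abelian groups
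\[\kappa^{-1}\Phi_e\colon\widehat{\pi_1M_e}\to\widehat{\pi_1N_e}\]
sends $h_v$ to $h_v'$ and $h_w$ to $h_w'$. By minimality of the JSJ decomposition $h_v$ and $h_w$ are not parallel, so they generate a finite index subgroup of $\pi_1M_e$. By Lemma \ref{integral}, $\kappa^{-1}\Phi_e$ restricts to an isomorphism $f_e\colon\pi_1M_e\to\pi_1N_e$. Inner automorphisms act trivially on homology, so $f_e$ satisfies \eqref{star} for both $\Phi_v$ and $\Phi_w$.

\medskip\noindent\emph{The isomorphism.}
At each vertex $v$, Proposition \ref{extend} gives paths in $M_v$ and $N_v$ and an isomorphism $f_v\colon\pi_1M_v\to\pi_1N_v$ which extends $f_e$ for every edge $e$ at $v$. By van Kampen's theorem, any choice of paths in the pieces expresses $G$ and $G'$ as the fundamental groups of trees of groups $(X,\pi_1M_\bullet)$ and $(X,\pi_1N_\bullet)$. For the paths just chosen, the maps $f_v$ and $f_e$ form an isomorphism between these trees of groups. Hence $G\cong G'$.
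\end{proof}

\begin{rmk}
The proof turns on all the fibres being raised to the same power $\kappa$. This fails for the non-rigid graph manifolds of \cite[Section 2]{Wil19}, where adjacent fibres are raised to different powers and no scalar multiple of $\Phi_e$ is integral. For a graph knot, the linking number rules out such behaviour.
\end{rmk}

\end{document}
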